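# Universal compressed text indexing by binary search

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Navarro–Prezza theorem on indexing a text through a string attractor, including both construction bounds. The main new step is a binary search that keeps two candidate intervals instead of one, which replaces z-fast tries. The proof also needs no batched verification, general sparse suffix sorting, or locally consistent parsing.

## 1. Introduction

A set Γ of positions is an *attractor* of a string S[0..n) if every nonempty substring of S has an occurrence containing a position of Γ [KP].

We use the word RAM with words of Ω(log n) bits and letters of O(log n) bits. Space is counted in words. During construction, S is read-only and is not counted. Logarithms are binary and are taken to be at least 1 in asymptotic bounds. "With high probability" (w.h.p.) means with probability at least 1 − n^(−c), for any fixed integer c ≥ 1.

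**Theorem (Navarro and Prezza [NP]).** *Given S and an attractor of size γ, and for any constant ε > 0, there is an index of O(γ log(n/γ)) words that reports the occ occurrences of any pattern of length m in time*

$$O\big(m\log n+occ\,(\log^\varepsilon\gamma+\log\log(n/\gamma))\big)\subseteq O(m\log n+occ\,\log^\varepsilon n).$$

*It has the following two constructions.*

- *Monte Carlo: O(n + γ log(n/γ) √(log γ)) worst-case time and O(γ log(n/γ)) space. With high probability, the index is correct for all patterns.*
- *Las Vegas: O(n log n) time, in expectation and w.h.p., and O(n) space. The index is always correct.*

### Previous work

Later work improved the query time to O(m + (occ+1) log^ε n) [CEKNP]. It also reduced the space to O(δ log(n/δ)) and slightly below, where δ ≤ γ is the substring complexity [KNP], and obtained both improvements together [KNO]. Kosolobov [Ko] builds an index with that query time and O(δ log(n/δ)) words in compressed space and O(n log n) expected time, for δ = Ω(log log n).

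As Kosolobov notes, there have been essentially two ways to reach O(m log n) search time in such space: fingerprints combined with z-fast tries, and locally consistent parsing. The later indexes use both. The original proof, which uses only the first, is the simplest previous proof we know.

### What is new

We improve the proof, not the bounds.

| Task | In [NP] | Here |
|---|---|---|
| Prefix search | z-fast tries [BBPV] | binary search with two intervals (§4) |
| Rejecting false matches | batched verification over all splits of the pattern [GGKNP] | checking one occurrence (§5) |
| Sorting in small space | optimal sparse suffix sorting [GK] | bucket sort and one ordinary suffix array (§6) |
| Substring fingerprints | case analysis on the tree | one identity (§3) |

The first three rows each remove a substantial imported result. We use no lemma of [NP]. The tools we import (§2) are generic, do not concern compression, and have counterparts in the original proof.

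Several ideas are inherited:

- The tree is the Γ-tree of [NP], a variant of the block tree [BT].
- Primary and secondary occurrences, and finding them by range searching, are from [KU].
- Ending a context at the end of the parent node is from grammar indexes [CN].
- Signatures of power-of-two length and their certification follow [BGSV].
- Storing common prefix lengths for the intervals of a binary search is from [MM].

Fingerprints have also been used to search tries through a centroid decomposition [BFK]. Our search needs only the sorted array and, to our knowledge, is new.

## 2. Preliminaries

Each of the following structures takes O(N) words and is built deterministically in O(N) space.

**Fact A (dictionary [Ru]).** A dictionary on N keys of O(log n) bits, with O(1) lookup time, can be built in O(N (log log N)²) time.

**Fact B (grid [BP]).** Given N labelled points in {0,…,n}², sorted by each coordinate, one can build in O(N √(log N)) time a structure that lists the points of any rectangle one at a time. Producing the next point, or finding that there is none, takes O(log log n + log^ε N) time.

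Fact B is the range predecessor structure of [BP, §5], queried repeatedly. Coordinates are converted to ranks in the usual way, by a y-fast trie [Wi] with Fact A as its hash table.

**Fact C (suffix array [KSB, KLAAP]).** For a string of length N over {1,…,N}, the sorted order of its suffixes and the longest common prefix (lcp) lengths of neighbouring suffixes can be computed in O(N) time.

**Parameters.** Assume ε < 1. Let b be the largest power of two with b ≤ n/γ. Append, virtually, between 1 and b copies of a new letter so that b divides the length. Add the first new position to Γ, which keeps it an attractor. From now on n and γ denote the new values, which have at most doubled. Put

$$L=\log(2b),\qquad w=\gamma L .$$

Then γb ≤ n ≤ 2γb. Hence w = O(γ log(n/γ)), log n ≤ log γ + L, and wL = γL² = O(n). In particular, radix sort in base w sorts O(w) integers of O(log n) bits in O(wL) = O(n) time and O(w) space.

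**Alphabet.** Every letter occurs at a position of Γ. Using a dictionary, we therefore rename the letters to lie in {1,…,γ} as we read them. A pattern containing a letter absent from the original text is rejected at once.

**Fingerprints [KR].** Fix a prime q > 2n^(c+3) of O(log n) bits, and draw r uniformly from {1,…,q−1}. Working modulo q, define

$$\varphi(a_0\cdots a_{t-1})=\prod_{i=0}^{t-1}\begin{pmatrix}r&a_i\\0&1\end{pmatrix}=\begin{pmatrix}r^t&\sum_i a_ir^i\\0&1\end{pmatrix}.$$

Thus φ(UV) = φ(U)φ(V). We keep each matrix together with its inverse, so products and inverses cost O(1). With F(x) = φ(S[0..x)), we have φ(S[x..y)) = F(x)⁻¹F(y).

Call r *good* if, for every power of two ℓ, distinct length-ℓ substrings of S have distinct fingerprints. For each ℓ there are at most n² pairs of such substrings. A pair collides only when r is a root of a nonzero polynomial of degree less than ℓ. So fewer than 2n³ values of r are bad, and r is good w.h.p.

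The *signature* of a string U consists of |U| and, if U is nonempty, the fingerprints of its first and last 2^⌊log|U|⌋ letters. These two pieces cover U. Therefore, **if r is good, two substrings of S are equal exactly when their signatures are equal.** Sections 3–5 assume that r is good.

## 3. Representing the text

A *block* is an interval [iℓ, (i+1)ℓ) ⊆ [0,n), where i is an integer and ℓ ∈ {1,2,4,…,b}. It is *near* if it, or an adjacent block of the same length, contains a position of Γ. There are at most 3γ near blocks of each length. Every block containing a near block is near.

Define a tree with root [0,n). The children of the root are the blocks of length b. Each near block of length greater than 1 has its two halves as children. Every near block is then a node. There are O(w) nodes, and the non-root nodes have total length at most n + 6γb = O(n).

The leaves partition [0,n) and are of two kinds.

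- A *literal* is a near block of length 1.
- A *copy* is a leaf [p, p+ℓ) that is not near. We choose for it a *source* [s, s+ℓ), an occurrence of the same string that contains a position of Γ.

A position x in this copy *jumps* to x′ = x − p + s. Since x′ is at distance less than ℓ from Γ, its block of length ℓ is near. Consequently:

> (★) A jump lands in a literal or in a strictly shorter copy.

**Lemma 1.** *With O(w) words, any letter of S and the signature of any substring of S can be computed in O(L) time.*

*Proof.* For a jump from x to x′, we have S[x] = S[x′] and S[p..x) = S[s..x′). Hence

$$F(x)=F(p)F(s)^{-1}\cdot F(x'). \tag{1}$$

Keep the leaves in a dictionary. Store s and F(p)F(s)⁻¹ with each copy, and S[x] and F(x) with each literal x. Also store F(n).

Given x < n, go through ℓ = b, b/2, …, 1, and jump whenever the length-ℓ block containing the current position is a copy. By (★), we end at a literal. It gives S[x], and (1) gives F(x). A signature needs at most four values of F. ∎

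## 4. Binary search with two intervals

Binary search must decide which of two intervals contains the query, and one fingerprint comparison does not settle that. It does, however, suffice to discard one of *three* intervals.

**Lemma 2.** *Let X₁ ≤ … ≤ X_N be substrings of S, given by their positions, where N = O(w). From the lcp lengths of neighbours, one can build in O(NL) time and O(N) space a table supporting the following search.*

*The input is a nonempty string Q whose letters and prefix signatures are available in O(1) time. The search always takes O(log n) time and returns a possibly empty range of indices. If Q is a substring of S, this range is {j : Q is a prefix of X_j}.*

*Proof.* Let X₀ be the empty string, and let X_{N+1} = ∞, a new largest letter. The intervals of binary search are obtained from (0, N+1) by repeatedly splitting each (i,j) with j − i ≥ 2 into (i,h) and (h,j), where h = ⌊(i+j)/2⌋. There are 2N+1 of them.

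*The table.* For each interval (i,j), let U be the longest common prefix of X_i and X_j. Store the signature of U and the letter a that follows U in X_i, with a = 0 if X_i = U. The length |U| is the minimum of the corresponding lengths for the two halves. So Lemma 1 fills the table bottom-up in O(NL) time.

*Discarding an interval.* Let Z be Q or Q∞. Say that (i,j) *holds* Z if X_i < Z ≤ X_j. Take three intervals with disjoint interiors, in left-to-right order. Let (i,j) be the middle one, with its U and a. Test whether U is a prefix of Z. As U does not contain ∞, this is a length check and one signature comparison with a prefix of Q. If U is a prefix of Z, let z be the next letter of Z, with z = 0 if Z = U.

1. **If U is not a prefix of Z, discard the middle interval.** Every string between X_i and X_j starts with U.
2. **If z > a, discard the left interval.** Here Z > X_i.
3. **If z ≤ a, discard the right interval.** Here Z ≤ X_j. Indeed, if z = 0, then Z is a prefix of X_j. Otherwise a > 0, so X_j continues after U with a letter larger than a ≥ z.

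This takes O(1) time. If Q is a substring of S, the signature comparison is exact, so the discarded interval does not hold Z.

*The search.* Start with (0, N+1), which holds Z. In each round, split every current interval that can be split, then discard intervals until at most two remain. If an interval holds Z, so does one of its halves. After O(log N) rounds of constant time, we have at most two intervals of the form (j−1, j), including the unique one that holds Z.

Run this for Z = Q and for Z = Q∞. If the desired range [f,g] is nonempty, then (f−1, f) holds Q and (g, g+1) holds Q∞. So f and g are among the at most eight surviving endpoints. For each such endpoint j in [1,N], test whether Q is a prefix of X_j by comparing signatures, using Lemma 1. Return the range from the smallest to the largest endpoint that passes, or the empty range if none passes.

The time is O(log N + L) = O(log n), whatever the outcomes of the comparisons. ∎

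The lemma also holds when the X_j and Q are reversed substrings of S. In that case we represent each reversed string by the signature of its unreversed form.

## 5. Answering a query

Let P[0..m) be the pattern, with m ≥ 1. An occurrence is *secondary* if it lies inside a copy, and *primary* otherwise.

### Primary occurrences

If m = 1, the primary occurrences are the literals holding the letter P. We store a list of these for each letter. Now let m ≥ 2.

For each node v that has a right sibling, write v = [t,p), and let its parent be [t′,e). Define two *contexts*:

$$A_v=\text{the reverse of }S[t..p),\qquad B_v=S[p..e).$$

A primary occurrence lies in no leaf. The lowest node containing it therefore has a unique child v in which the occurrence starts, and the occurrence extends past the end of v. Conversely, if an occurrence starts in v, leaves v, and stays within the parent of v, then that parent is the lowest node containing it. So primary occurrences correspond bijectively to the pairs (v,k), with 1 ≤ k < m, such that

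$$\text{the reverse of }P[0..k)\text{ is a prefix of }A_v\quad\text{and}\quad P[k..m)\text{ is a prefix of }B_v. \tag{2}$$

The occurrence starts at p − k.

Sort the strings A_v and, separately, the strings B_v, breaking ties arbitrarily. Apply Lemma 2 to both lists. For each v, store the point (rank of A_v, rank of B_v) with label p in a grid.

At query time, compute the prefix fingerprints of P in O(m) time. They give the signature of any substring of P in O(1) time. For each k, two searches turn (2) into a rectangle. For each point in it, with label p, report p − k.

**One check suffices.** Goodness of r says nothing about strings that do not occur in S. So, before reporting the very first position, check letter by letter that P occurs there. By Lemma 1 this takes O(mL) time. If the check fails, stop and report nothing. This is correct in both possible cases.

- If P occurs in S, every piece of P is a substring of S. All searches are then exact, and the check succeeds.
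- If P does not occur in S, either no point is found or the first one fails the check.

### Secondary occurrences

If a secondary occurrence starts at x, then P also occurs at the jump target x′. Call that occurrence its *parent*. By (★), this makes the occurrences a forest whose roots are the primary occurrences. The children of the occurrence at y start at y + p − s, one for each copy [p, p+ℓ) whose source satisfies

$$s\le y\quad\text{and}\quad s+\ell\ge y+m .$$

Store the points (s, s+ℓ) with labels p − s in a second grid. One rectangle query lists the children of an occurrence. Traversing the forest from its roots reports every occurrence exactly once.

### Cost

All structures take O(w) words. A query makes O(m) searches, at most one check, and O(m + occ) grid operations. Since log n ≤ log γ + L and w = γL, a grid operation costs

$$O(\log\log n+\log^\varepsilon w)=O(\log^\varepsilon\gamma+\log L).$$

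This is also O(log n). The query time is thus O(m log n + occ (log^ε γ + log log(n/γ))), as claimed.

## 6. Construction

### Monte Carlo

Draw r and carry out the four steps below. They use O(1) dictionaries and grids, each on O(w) items. Including the radix sorts that order coordinates and remove duplicate keys, these structures cost O(w) space and time

$$O\big(n+w\sqrt{\log w}\big)=O\big(n+w\sqrt{\log\gamma}\big).$$

The equality uses √(log w) ≤ √(log γ) + L and wL = O(n). We show that all other work takes O(n) time and O(w) space.

**Step 1: the tree.** For every position of Γ and every block length, list the at most three blocks it makes near. Put them in a dictionary and generate the tree from the root.

**Step 2: the sources.** The copies are disjoint, so their fingerprints can be computed directly in O(n) time. Build a dictionary on their (length, fingerprint) pairs.

For each block length ℓ and each position of Γ, slide a length-ℓ window over all placements in S that contain this position. Each shift updates the fingerprint in O(1) time. When the window matches a key, record its position with that key. By the attractor property, every copy receives a source. The time is O(γ(1 + 2 + 4 + … + b)) = O(n).

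One scan of S then collects the O(w) values of F needed for Lemma 1.

**Step 3: sorting the contexts.** Consider O(w) nonempty strings, each of length at most b, with total length O(n). The classical method sorts them stably. Group them by length and start with an empty list. For t = b, …, 1, put the strings of length t at the front of the list, then stably bucket-sort the list by the t-th letter. With strings represented by their positions, this takes O(n + bγ) = O(n) time and O(w) space.

This sorts the strings A_v, which are reversed nodes. The strings B_v are of two kinds.

- A *short* one is the right sibling of v, and has length less than b.
- A *long* one arises when v is a child of the root. The long ones are the suffixes S[ib..n) with 1 ≤ i < n/b.

Sort the length-b blocks of S[b..n) and replace them by their ranks, giving equal strings equal ranks. Fact C, applied to the resulting string of length O(γ), sorts the long contexts. It also tells how many whole leading blocks neighbouring long contexts share.

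List the long contexts in this order, truncate them to b letters, and sort them stably together with the short ones. Truncation does not affect a comparison with a short context, and stability resolves ties between long ones. So the resulting order is correct.

Finally, compute the lcp lengths of neighbours in both lists by comparing letters. For two long contexts, first skip their shared whole blocks. Such a pair costs O(b), and there are fewer than n/b of them. Any other pair costs at most a constant times the length of a member that is a node, and each list member belongs to at most two pairs. The total is O(n).

**Step 4: the search structures.** Build the two tables of Lemma 2 in O(wL) = O(n) time. Then build the lists of literals and the two grids.

These time and space bounds hold for every r. If r is good, the index is correct for all patterns. This proves the Monte Carlo claim.

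### Las Vegas

It remains to test whether r is good. Store all values of F in O(n) space. Fingerprints of distinct letters are distinct. Suppose that length ℓ has been certified free of collisions. Then two substrings of length 2ℓ are equal exactly when their corresponding halves have equal fingerprints.

Radix-sort all windows of length 2ℓ by fingerprint, in O(n) time. There is no collision at length 2ℓ if and only if every two neighbours with equal fingerprints also agree on the fingerprints of their halves. Doubling ℓ therefore decides goodness in O(n log n) time.

Draw r until it is good, then run the construction above. The first draw succeeds w.h.p., and the expected number of draws is O(1). Since w = O(n), the total time is O(n log n), both in expectation and w.h.p., and the space is O(n). This completes the proof of the theorem. ∎

*Remark on the prime.* As in [NP], we treated q as given. Miller–Rabin tests on random candidates find it w.h.p. in polylogarithmic worst-case time and O(1) words. Primality is used only to make r invertible and to bound the probability that r is bad. The Las Vegas algorithm thus remains error-free if it redraws q along with r and rejects any non-invertible r.
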